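# Short proofs for linear logic with restricted access

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barenbaum and Bonelli introduced a linear logic MSCLL with separate sharing and access modalities, and a term calculus $\lambda^{!\bullet}$ for it. We give short, self-contained proofs of their main results: confluence, strong normalization, the soundness and completeness of four embeddings, and cut elimination. We also strengthen the confluence theorem, which was known only modulo a structural equivalence. The equivalence turns out to be unnecessary.

## 1. Results

The following theorem collects the main results of [BB], with one strengthening. All definitions are recalled in the sections that use them.

**Theorem.**

**A. Confluence.** Reduction $\to$ is confluent on untyped $\lambda^{!\bullet}$-terms. Moreover, two terms related by the equivalence generated by $\to$ and flattening $\equiv$ have $\equiv$-equivalent reducts. In particular, reduction is confluent on $\equiv$-classes.

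**B. Typed terms.** Reduction preserves typing, and typable terms are strongly normalizing.

**C. Embeddings.** Let $X$ be call-by-name ($\mathsf N$), call-by-value ($\mathsf V$), call-by-sharing ($\mathsf S$) or the Bang calculus ($\mathsf B$). For source terms $t,s$:

1. $t\to_X s$ implies $t^X\to^+ s^X$.
2. $t^X\to^* s^X$ implies $t\to_X^* s$.
3. $t\leftrightarrow_X^* s$ if and only if $t^X\leftrightarrow^* s^X$.
4. $t$ is normal if and only if $t^X$ is normal.
5. For $X\ne\mathsf B$, weak steps are simulated by weak steps. A weak step from $t^X$ to $p$ is reflected by at most one weak step from $t$ to the read-back $\lfloor p\rfloor$.

As in [BB], for $X=\mathsf V$ the reflected steps in items 2 and 5 may include inverse garbage collection.

**D. Logic.** MSCLL admits cut elimination and is conservative over MELL.

### Previous proofs and what is new

The first sentence of A is new. The other statements are due to [BB], whose proofs are the only ones I know. The proofs compare as follows.

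| Part | Proof in [BB] | Proof here |
|---|---|---|
| A | Labelled calculus, finite developments, residuals modulo $\equiv$ and Melliès's axiomatic theorem, in over thirty lemmas | Five short lemmas on a single root rule |
| B | Postponement of garbage collection, a "fusion" relation and its postponement, and normalization of the typed linear substitution calculus [KO] | One interpretation that decreases at every step |
| C | Four grammars of reducts, each with an inverse translation and its own induction | One erasure lemma |
| D | A mix rule and over forty cases | One semantic lemma and a check of the rules |

No external theorem is used, but the methods have precedents.

- The parallel reduction of §3 is of Aczel's kind [Ac, vR]. Parallel reduction has been applied to other rules at a distance in [EKP].
- Comparing one-occurrence substitution with full substitution is standard [KO, A].
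- Section 4 uses Gandy's increasing functionals [Ga], which Guerrini adapted to linear $\beta$-reduction [Gu].
- The translations of §5, their forward simulations and the idea of reading terms back come from [BB].
- Section 6 adapts Okada's phase-semantic method [O].

I do not reprove the auxiliary results of [BB] that the theorem does not need, such as the residual theory and the typing of the translations.

## 2. The calculus

There are linear variables $a$ and unrestricted variables $u,v$. In §§3–4, $x$ ranges over both kinds. Terms are

$$t,s,p,q,r::=a\mid u\mid\lambda a.t\mid t\,s\mid\bullet t\mid\mathsf{req}(t)\mid{!t}\mid t[u/s].$$

The explicit substitution $t[u/s]$ binds $u$ in $t$. Terms are taken up to renaming, and bound variables are always chosen fresh. Untyped terms need not use linear variables linearly.

We write $t\{x:=s\}$ for ordinary substitution and $L,K$ for possibly empty lists of explicit substitutions. Plugging $t$ into a one-hole context $C$ is written $C\langle t\rangle$, or $C\langle\!\langle t\rangle\!\rangle$ when no variable is captured. An *answer* is a term $g=(\bullet s)L$.

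Reduction $\to$ is the closure under all contexts of the following rules.

$$\begin{array}{lrcl}
\mathsf{db}:&(\lambda a.t)L\;s&\to&t\{a:=s\}L\\
\mathsf{req}:&\mathsf{req}((\bullet t)L)&\to&tL\\
\mathsf{ls}:&C\langle\!\langle u\rangle\!\rangle[u/(!g)L]&\to&C\langle\!\langle g\rangle\!\rangle[u/!g]L\qquad(g\text{ an answer})\\
\mathsf{gc}:&t[u/(!s)L]&\to&tL\qquad(u\notin\mathrm{fv}(t))
\end{array}$$

*Flattening* $\equiv$ is the congruence generated by

$$p[u/q[v/r]]\equiv p[u/q][v/r]\qquad(v\notin\mathrm{fv}(p)).$$

## 3. Confluence

### 3.1 A single root rule

An explicit substitution cannot always be executed. However, if it can take one step, it can be executed completely. We make this complete execution a single step.

Define *introductions* and *frames* by

$$I::=\lambda a.t\mid\bullet t\mid{!t},\qquad F::=\Box\,s\mid\mathsf{req}(\Box)\mid t[u/\Box].$$

Define a partial operation $F*I$ by

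$$(\Box\,s)*\lambda a.t=t\{a:=s\},\qquad\mathsf{req}(\Box)*\bullet t=t,$$

$$t[u/\Box]*{!s}=t\{u:=s\}\quad\text{if $s$ is an answer or }u\notin\mathrm{fv}(t).$$

The root rule is

$$F\langle IL\rangle\mapsto(F*I)L,$$

and $\rightsquigarrow$ is its closure under contexts. A term has at most one decomposition $F\langle IL\rangle$, so $\mapsto$ is a partial function.

Answers are closed under substitution and under appending lists. The following facts are therefore immediate.

- **(R1)** If $t\mapsto r$, then $\mathrm{fv}(r)\subseteq\mathrm{fv}(t)$ and $t\{x:=s\}\mapsto r\{x:=s\}$.
- **(R2)** If $F\langle p\rangle\mapsto r$ and $K$ binds no free variable of $F$, then $F\langle pK\rangle\mapsto rK$.
- **(R3)** If $t\mapsto r$ and $t$ is an answer, then so is $r$.

**Lemma 1.** If $t\rightsquigarrow s$, then $t\to^+s$. If $t\to s$, then $t$ and $s$ have a common $\rightsquigarrow^*$-reduct.

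*Proof.* The db, req and gc steps are $\rightsquigarrow$-steps. The remaining root steps are $t[u/(!g)L]\mapsto t\{u:=g\}L$ with $u\in\mathrm{fv}(t)$. Each is obtained by applying ls to every occurrence of $u$ and then applying gc. Conversely, both sides of the ls rule $\rightsquigarrow$-reduce to $C\langle\!\langle u\rangle\!\rangle\{u:=g\}L$. ∎

Thus the two relations generate the same equivalence, and ${\rightsquigarrow^*}\subseteq{\to^*}$. It suffices to prove A for $\rightsquigarrow$.

### 3.2 Parallel reduction

Let $f$ range over term constructors, including binders, with variables counted as nullary constructors. Define $\Rightarrow$ by one rule:

$$f(t_1,\dots,t_n)\Rightarrow r\quad\text{if } t_i\Rightarrow t_i'\text{ for all }i,\text{ and }\ f(\vec{t'})=r\ \text{ or }\ f(\vec{t'})\mapsto r.$$

The root is contracted *after* the subterms, so lists need no special treatment. The relation is reflexive, and ${\rightsquigarrow}\subseteq{\Rightarrow}\subseteq{\rightsquigarrow^*}$. Write $F\Rightarrow F'$ when $F'$ results from applying $\Rightarrow$ to the term in $F$, if there is one.

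**Lemma 2.** Let $t\Rightarrow t'$. Then:

1. $\mathrm{fv}(t')\subseteq\mathrm{fv}(t)$.
2. If $t$ is an answer, so is $t'$.
3. If $s\Rightarrow s'$, then $t\{x:=s\}\Rightarrow t'\{x:=s'\}$.

*Proof.* Use induction on $t$. A variable reduces only to itself, so that case is clear. Otherwise apply the induction hypothesis to the immediate subterms, and apply (R1) or (R3) to the optional root step. ∎

**Lemma 3.** If $F\langle p\rangle\mapsto r$, $F\Rightarrow F'$ and $p\Rightarrow p'$, then $F'\langle p'\rangle\mapsto r'$ for some $r'$ with $r\Rightarrow r'$.

*Proof.* Write $p=IL$ and use induction on the length of $L$.

Suppose $L$ is empty. An introduction is never a root redex, so $p'$ is an introduction $I'$ obtained by reducing the body of $I$. By Lemma 2, $F'*I'$ is defined and $F*I\Rightarrow F'*I'$.

Otherwise $p=p_0[v/q]$ and $r=r_0[v/q]$, where $F\langle p_0\rangle\mapsto r_0$ and $v\notin\mathrm{fv}(F)$. The step $p\Rightarrow p'$ consists of steps $p_0\Rightarrow p_0'$ and $q\Rightarrow q'$, followed by an optional root step. By induction, $F'\langle p_0'\rangle\mapsto r_0'$ with $r_0\Rightarrow r_0'$.

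If there is no root step, take $r'=r_0'[v/q']$ and use (R2).

If there is one, then $q'=(!s)K$ and $p'=p_0'\{v:=s\}K$, where $s$ is an answer or $v\notin\mathrm{fv}(p_0')$. Put $r'=r_0'\{v:=s\}K$. Since $v\notin\mathrm{fv}(F')$, (R1) and (R2) give $F'\langle p'\rangle\mapsto r'$. By (R1), $v\notin\mathrm{fv}(p_0')$ implies $v\notin\mathrm{fv}(r_0')$. Hence $r_0'[v/q']\mapsto r'$, and so $r\Rightarrow r'$. ∎

**Lemma 4.** If $t\Rightarrow s_1$ and $t\Rightarrow s_2$, then $s_1\Rightarrow r$ and $s_2\Rightarrow r$ for some $r$.

*Proof.* Use induction on $t=f(\vec t)$. For $j=1,2$, the term $s_j$ is either some $f(\vec p_j)$ with $\vec t\Rightarrow\vec p_j$, or its root contractum. By induction there is $\vec q$ with $\vec p_j\Rightarrow\vec q$ for both $j$. Let $r$ be the root contractum of $f(\vec q)$ if it exists, and $f(\vec q)$ otherwise.

If $s_j=f(\vec p_j)$, then $s_j\Rightarrow r$ by definition. If $f(\vec p_j)\mapsto s_j$, then $s_j\Rightarrow r$ by Lemma 3, because $\mapsto$ is a partial function. ∎

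Tiling these diamonds shows that $\rightsquigarrow$ is confluent. By Lemma 1, **$\to$ is confluent.**

### 3.3 Adding flattening

**Lemma 5.** If $t\equiv t'$ and $t\rightsquigarrow t_1$, then $t'\rightsquigarrow t_1'\equiv t_1$ for some $t_1'$.

*Proof.* Flattening preserves free variables and the property of being an answer. It is also compatible with substitution in both arguments. It suffices to treat one use of the axiom, in either direction. We use induction on $t$.

*The axiom is used at the root.* The two terms are $p[u/q[v/r]]$ and $p[u/q][v/r]$, with $v\notin\mathrm{fv}(p)$. A step inside $p$, $q$ or $r$ is available in both and preserves the side condition. There are two other possible steps.

- In either term, the substitution on $u$ fires exactly when $q=(!s)L$, with $s$ an answer or $u\notin\mathrm{fv}(p)$. Both results are $p\{u:=s\}L[v/r]$.
- In either term, the substitution on $v$ fires exactly when $r=(!s)L$, with $s$ an answer or $v\notin\mathrm{fv}(q)$. The results are $p[u/q\{v:=s\}L]\equiv p[u/q\{v:=s\}]L$.

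*Only the step is at the root.* Then $t=F\langle IL\rangle$. If the axiom is used inside $F$ or $I$, then $t'=F'\langle I'L\rangle$ with $F'*I'\equiv F*I$, by the opening remarks. Otherwise the axiom acts inside an entry of $L$, splits an entry, or merges two adjacent entries. The same change is allowed in $(F*I)L$, because $\mathrm{fv}(F*I)\subseteq\mathrm{fv}(F)\cup\mathrm{fv}(I)$ and $L$ binds no free variable of $F$.

*Neither is at the root.* If they occur in different immediate subterms, they commute. Otherwise use the induction hypothesis. ∎

Consider the relation "$t\rightsquigarrow^*t'\equiv s'$ and $s\rightsquigarrow^*s'$ for some $t',s'$". It is reflexive and symmetric, and it contains $\rightsquigarrow$ and $\equiv$. It is transitive: join the two reducts of the middle term by confluence, and transport the joining reductions across $\equiv$ by Lemma 5. It therefore contains the equivalence generated by $\rightsquigarrow$ and $\equiv$. This proves A.

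## 4. Typed terms

Types are $A,B::=\alpha\mid A\multimap B\mid\bullet A\mid{!A}$. In a judgement $\Delta;\Gamma\vdash t:A$, the environment $\Delta$ is unrestricted and $\Gamma$ is linear. The rules are:

$$\Delta;a{:}A\vdash a:A\qquad\quad\Delta,u{:}A;\cdot\vdash u:\bullet A$$

$$\frac{\Delta;\Gamma,a{:}A\vdash t:B}{\Delta;\Gamma\vdash\lambda a.t:A\multimap B}\qquad\frac{\Delta;\Gamma\vdash t:A\multimap B\quad\Delta;\Gamma'\vdash s:A}{\Delta;\Gamma,\Gamma'\vdash t\,s:B}$$

$$\frac{\Delta;\Gamma\vdash t:A}{\Delta;\Gamma\vdash\bullet t:\bullet A}\qquad\frac{\Delta;\Gamma\vdash t:\bullet A}{\Delta;\Gamma\vdash\mathsf{req}(t):A}\qquad\frac{\Delta;\cdot\vdash t:A}{\Delta;\cdot\vdash{!t}:{!A}}$$

$$\frac{\Delta,u{:}A;\Gamma\vdash t:B\quad\Delta;\Gamma'\vdash s:{!\bullet}A}{\Delta;\Gamma,\Gamma'\vdash t[u/s]:B}$$

### 4.1 Preservation of typing

A derivation for $F\langle p[v/q]\rangle$ gives one for $F\langle p\rangle[v/q]$, by permuting its last two rules and weakening $\Delta$. So we may assume that $L$ is empty in each reduction rule.

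For db, graft the derivation of the argument at the unique leaf for $a$. The path to that leaf crosses no $!$-rule. For req, remove the last two rules.

In a derivation for $t[u/!s]$, the term $s$ has type $\bullet A$ and an empty linear environment, just like a leaf for $u$. For ls, graft its derivation at that leaf. For gc, keep the derivation of $t$ and delete the unused $u$.

### 4.2 Strong normalization

We forget linearity and modalities. Simple types are $\sigma::=o\mid\sigma\to\sigma$, and each variable has a fixed simple type. Abstraction and application are typed as usual. The terms $\bullet t$, $!t$ and $\mathsf{req}(t)$ have the type of $t$. So does $t[u/s]$, provided $u$ and $s$ have the same type.

Every typable term is simply typed: erase the modalities in its derivation and send atoms to $o$. Each reduction rule preserves simple types. We show that all simply typed terms terminate.

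For each $\sigma$ define a strictly ordered set $M_\sigma$, a shift $d+n$ by natural numbers, a map $|\cdot|:M_\sigma\to\mathbb N$, and an element $0_\sigma$.

- $M_o=\mathbb N$, with its usual order, addition and zero, and with $|n|=n$.
- $M_{\sigma\to\tau}$ consists of the strictly increasing maps $M_\sigma\to M_\tau$. Here $h<h'$ means $h(d)<h'(d)$ for all $d$, and
$$(h+n)(d)=h(d)+n,\qquad|h|=|h(0_\sigma)|,\qquad0_{\sigma\to\tau}(d)=0_\tau+|d|.$$

A simultaneous induction on types shows that these are well defined, that $d\mapsto d+n$ and $|\cdot|$ are strictly increasing, and that

$$d+0=d<d+1,\qquad(d+m)+n=d+(m+n),\qquad|d+n|=|d|+n.$$

We write $\le$ for "$<$ or $=$". For a type-respecting valuation $\rho$, put

$$\begin{aligned}
[\![x]\!]\rho&=\rho(x), & [\![t\,s]\!]\rho&=([\![t]\!]\rho)([\![s]\!]\rho),\\
[\![\bullet t]\!]\rho=[\![!t]\!]\rho&=[\![t]\!]\rho, & [\![\mathsf{req}(t)]\!]\rho&=[\![t]\!]\rho+1,
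\end{aligned}$$

$$\begin{aligned}
([\![\lambda a.t]\!]\rho)(d)&=[\![t]\!]\rho[a:=d]+|d|+1,\\
[\![t[u/s]]\!]\rho&=[\![t]\!]\rho[u:=d]+|d|,\quad\text{where }d=[\![s]\!]\rho+1.
\end{aligned}$$

By induction on $t$, the value $[\![t]\!]\rho$ is well defined, depends only on the values of the free variables of $t$, and is strictly increasing in each of them. The summands $|d|$ give strictness when the bound variable does not occur. For the same reason, the relation "$[\![t]\!]\rho>[\![t']\!]\rho$ for all $\rho$" is closed under contexts.

We need two identities. Induction on $t$ gives

$$[\![t\{x:=s\}]\!]\rho=[\![t]\!]\rho[x:=[\![s]\!]\rho].$$

Induction on $L$ gives a number $n$ and a valuation $\rho_L$, equal to $\rho$ outside the variables bound by $L$, such that

$$[\![tL]\!]\rho=[\![t]\!]\rho_L+n\quad\text{for all }t.$$

**Lemma 6.** If $t\to t'$, then $[\![t]\!]\rho>[\![t']\!]\rho$ for all $\rho$.

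*Proof.* It suffices to treat root steps. A req step removes a summand $1$. For db, put $d=[\![s]\!]\rho=[\![s]\!]\rho_L$. Then

$$[\![(\lambda a.t)L\,s]\!]\rho=[\![t]\!]\rho_L[a:=d]+|d|+1+n>[\![t\{a:=s\}L]\!]\rho.$$

For ls and gc, put $d=[\![s]\!]\rho_L+1$. Since $L$ binds no free variable of $t$,

$$[\![t[u/(!s)L]]\!]\rho=[\![t]\!]\rho_L[u:=d+n]+|d|+n\ \ge\ [\![t[u/!s]L]\!]\rho.$$

So we may assume that $L$ is empty. Then gc removes the summand $|d|\ge1$.

For ls, let $e=[\![g]\!]\rho$ and $\rho'=\rho[u:=e+1]$, and let $c=C\langle\!\langle z\rangle\!\rangle$ with $z$ fresh. Then

$$[\![C\langle\!\langle u\rangle\!\rangle]\!]\rho'=[\![c]\!]\rho'[z:=e+1]>[\![c]\!]\rho'[z:=e]=[\![C\langle\!\langle g\rangle\!\rangle]\!]\rho'.$$

Adding $|e+1|$ to both sides finishes the proof. ∎

For any fixed $\rho$, the natural number $|[\![t]\!]\rho|$ therefore bounds the length of every reduction from $t$. This proves B.

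## 5. The embeddings

### 5.1 Definitions and soundness

Source terms are $t::=x\mid\lambda x.t\mid t\,s\mid t[x/s]$, and $\mathsf B$ also has $!t$. (As in the embedding theorem of [BB], $\mathsf B$ has no dereliction constructor.) Source variables are identified with unrestricted variables. Let $w$ denote an abstraction, and $w^+$ an abstraction or a variable.

All four calculi have the rule db, $(\lambda x.t)L\,s\to t[x/s]L$. Their other rules are below. All rules are closed under contexts.

| | ls | gc, for $x\notin\mathrm{fv}(t)$ |
|---|---|---|
| $\mathsf N$ | $C\langle\!\langle x\rangle\!\rangle[x/s]\to C\langle\!\langle s\rangle\!\rangle[x/s]$ | $t[x/s]\to t$ |
| $\mathsf S$ | $C\langle\!\langle x\rangle\!\rangle[x/wL]\to C\langle\!\langle wL\rangle\!\rangle[x/wL]$ | $t[x/s]\to t$ |
| $\mathsf V$ | $C\langle\!\langle x\rangle\!\rangle[x/wL]\to C\langle\!\langle w\rangle\!\rangle[x/w]L$ | $t[x/w^+L]\to tL$ |
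| $\mathsf B$ | $C\langle\!\langle x\rangle\!\rangle[x/(!s)L]\to C\langle\!\langle s\rangle\!\rangle[x/!s]L$ | $t[x/(!s)L]\to tL$ |

Abbreviate $\Lambda x.p=\lambda a.(p[x/a])$ with $a$ fresh, and $D(p)=\mathsf{req}(u)[u/p]$. The translations are given by the next table, where $p=t^X$ and $q=s^X$. In addition, $(!t)^{\mathsf B}={!\bullet}t^{\mathsf B}$.

| | $x$ | $\lambda x.t$ | $t\,s$ | $t[x/s]$ |
|---|---|---|---|---|
| $\mathsf N$ | $\mathsf{req}(x)$ | $\Lambda x.p$ | $p\;{!\bullet}q$ | $p[x/{!\bullet}q]$ |
| $\mathsf S$ | $x$ | $\bullet\Lambda x.p$ | $\mathsf{req}(p)\;{!q}$ | $p[x/!q]$ |
| $\mathsf V$ | $!x$ | ${!\bullet}\Lambda x.p$ | $D(p)\,q$ | $p[x/q]$ |
| $\mathsf B$ | $\mathsf{req}(x)$ | $\Lambda x.p$ | $p\,q$ | $p[x/q]$ |

The translations preserve free variables, commute with plugging, and send lists to lists. Each source step is simulated by the target rule of the same name, with these additions:

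- In $\mathsf N$ and $\mathsf B$, ls is followed by req.
- In $\mathsf S$, db is preceded by req.
- In $\mathsf V$, writing $g=\bullet\Lambda x.p$, db becomes
$$D((!g)L)\,q\to\mathsf{req}(g)[u/!g]L\;q\to(\Lambda x.p)[u/!g]L\;q\to p[x/q][u/!g]L\to p[x/q]L.$$

This proves C1.

### 5.2 Completeness by erasure

Regard $\Lambda$ as a single constructor. Call a term *regular* if it uses $\lambda$ and linear variables only through $\Lambda$. The substitution $[x/a]$ inside $\Lambda$ is never a redex. Regular terms are therefore closed under reduction, and on them db reads

$$(\Lambda x.p)L\,q\to p[x/q]L.$$

For $X=\mathsf V$ only, also regard $D$ as a single constructor. Its body $\mathsf{req}(u)$ is not an introduction, so its substitution never belongs to the list of a redex. Its only root step is

$$D((!g)L)\to\mathsf{req}(g)[u/!g]L,$$

which we call a *$D$-step*.

Consider four conditions on regular terms.

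- **(a)** Every argument of an application or explicit substitution begins with $!$.
- **(b)** The body of every $\bullet$ begins with $\Lambda$.
- **(c)** The body of every $!$ is a variable or begins with $\bullet$.
- **(d)** The body of every $\mathsf{req}$, other than one forming part of a $D$, begins with $\bullet$.

Here "begins with" refers to the outermost constructor. Call a regular term *$X$-good* if it satisfies (a) for $\mathsf N$; (a) and (b) for $\mathsf S$; and (b), (c) and (d) for $\mathsf V$. Every regular term is $\mathsf B$-good.

Each $t^X$ is $X$-good. Condition (d) ensures that an ordinary substitution cannot be mistaken for a $D$.

Define the *erasure* $\lfloor p\rfloor$ by turning $\Lambda$ into $\lambda$ and deleting the constructors $\bullet$, $\mathsf{req}$ and $D$. Delete $!$ too, unless $X=\mathsf B$. Erasure preserves free variables, commutes with plugging, and satisfies $\lfloor t^X\rfloor=t$. On reducts of translations it coincides with the inverse translations of [BB].

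**Lemma 7.** Let $p$ be $X$-good and $p\to p'$. Then $p'$ is $X$-good. A req step erases to an equality, a $D$-step erases to an inverse gc step, and every other step erases to one $\to_X$-step.

*Proof.* The conditions require certain positions to hold a variable or a term beginning with $\Lambda$, $\bullet$ or $!$. No redex occupies such a position. So the terms at these positions, and at their copies, keep their first constructor, with one exception: ls may replace a variable under $!$ by $g$. In that case $!g$ was a subterm, so $g$ begins with $\bullet$ by (c).

It remains to check the constrained positions built by a rule.

- The argument of the substitution created by db was already an argument.
- The argument left by ls is $!g$.
- The body $g$ of the $\mathsf{req}$ created by a $D$-step begins with $\bullet$, by (c).

Thus $p'$ is $X$-good.

Clearly req erases to an equality and db erases to db. The ls and gc rules erase to

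$$C\langle\!\langle x\rangle\!\rangle[x/\lfloor!g\rfloor L]\to C\langle\!\langle\lfloor g\rfloor\rangle\!\rangle[x/\lfloor!g\rfloor]L,\qquad t[x/\lfloor!s\rfloor L]\to tL,$$

where $C$, $L$ and $t$ now denote source objects. These are instances of the source rules:

- For $\mathsf B$ this is immediate.
- For $\mathsf N$ and $\mathsf S$, condition (a) makes $L$ empty. For $\mathsf S$, condition (b) also gives $\lfloor g\rfloor$ the form $wK$.
- For $\mathsf V$, conditions (b) and (c) make $\lfloor g\rfloor$ an abstraction, and $\lfloor!s\rfloor$ an abstraction or a variable.

Finally, a $D$-step erases to the passage from $wL$ to $w[u/w]L$ with $u$ fresh, which is an inverse gc step. ∎

Erasing a reduction $t^X\to^*s^X$ proves C2.

For C3, one direction follows from C1. Conversely, if $t^X\leftrightarrow^*s^X$, then by A the two terms have a common reduct. Erase both reductions to it.

For C4, item C1 shows that $t$ is normal whenever $t^X$ is. Conversely, suppose $t^X$ has a step. By Lemma 7, $t$ has a step too, unless the given step is a req step or a $D$-step. The table of translations shows that these two arise only from $\mathsf{req}(r^{\mathsf S})$ or $D(r^{\mathsf V})$, in the translation of an application $r\,s$. In either case $r$ has the form $wL$, so $r\,s$ is a db redex.

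### 5.3 Weak evaluation

Weak steps are root steps performed in evaluation contexts. Written as grammars, the inference rules of [BB, §6] give the following contexts. In the target they are

$$W::=\Box\mid W\,s\mid\mathsf{req}(W)\mid W[u/s]\mid t[u/W]\mid W\langle\!\langle u\rangle\!\rangle[u/!W'].$$

A weak ls step also requires the context $C$ of the replaced occurrence to have the form $W$ or $W\langle!\Box\rangle$. As in the proofs of [BB], req steps are included.

In the source, the evaluation contexts are

$$H::=\Box\mid H\,s\mid H[x/s],$$

with the extra production $t[x/H]$ for $\mathsf V$, and $H\langle\!\langle x\rangle\!\rangle[x/H']$ for $\mathsf S$. A weak ls step requires $C=H$. For $\mathsf S$, it also allows $C=H\langle t[y/\Box]\rangle$.

We claim that $C$ is a source evaluation context exactly when $C^X$ is a target one. Use induction on the size of $C$. The last production for $W$ cannot apply in $\mathsf N$ or $\mathsf V$, because there every $!$ above the hole is followed by $\bullet$.

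- The forms $\lambda x.C'$ and $t\,C'$ are excluded on both sides. So is $t[x/C']$ in $\mathsf N$.
- The forms $C's$ and $C'[x/s]$ reduce to the claim for $C'$. So does $t[x/C']$ in $\mathsf V$.
- For $t[x/C']$ in $\mathsf S$, each side also asks for an occurrence of $x$ in evaluation position, in $t$ or $t^{\mathsf S}$ respectively. Apply the induction hypothesis to $C'$ and to the context of that occurrence.

An occurrence of $x$ with context $C$ is translated to one with context $C^{\mathsf N}\langle\mathsf{req}(\Box)\rangle$, $C^{\mathsf V}\langle!\Box\rangle$ or $C^{\mathsf S}$. Moreover, $C^{\mathsf S}$ has the form $W\langle!\Box\rangle$ exactly when $C$ has the form $H\langle t[y/\Box]\rangle$. So the restrictions on ls correspond as well.

Consequently the steps of §5.1 that simulate a weak step are weak. Likewise, a weak step from $t^X$ erases by Lemma 7 to an equality or a weak step. For a $D$-step, the inverse gc step takes place in an evaluation context $H\langle\Box L\;s\rangle$. This proves C5.

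## 6. Cut elimination and conservativity

The *positive* formulas of MSCLL have the forms $\alpha$, $A\otimes B$, $!A$ and $\bullet A$. Their duals under the involutive negation are $\bar\alpha$, $A^\perp⅋B^\perp$, $?A^\perp$ and $\circ A^\perp$. Sequents are finite multisets. The rules are:

$$\frac{}{\vdash A,A^\perp}\qquad\frac{\vdash\Gamma,A\quad\vdash\Delta,A^\perp}{\vdash\Gamma,\Delta}\qquad\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}\qquad\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A⅋B}$$

$$\frac{\vdash{?\Gamma},A}{\vdash{?\Gamma},{!A}}\qquad\frac{\vdash\Gamma}{\vdash\Gamma,{?A}}\qquad\frac{\vdash\Gamma,{?A},{?A}}{\vdash\Gamma,{?A}}\qquad\frac{\vdash\Gamma,\circ A}{\vdash\Gamma,{?\circ}A}\qquad\frac{\vdash\Gamma,A}{\vdash\Gamma,\bullet A}\qquad\frac{\vdash\Gamma,A}{\vdash\Gamma,\circ A}$$

MELL has no $\bullet$ or $\circ$, and allows dereliction from $\Gamma,A$ to $\Gamma,?A$ for every $A$.

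**Conservativity.** The claim is that a sequent is provable in MELL exactly when it becomes provable in MSCLL on replacing $!$ by $!\bullet$ and $?$ by $?\circ$. In one direction, insert a $\bullet$-rule before each promotion and a $\circ$-rule before each dereliction. In the other, erase $\bullet$ and $\circ$ throughout the derivation.

**Cut elimination.** Write $\vdash_0$ for cut-free provability. For a set $\mathcal X$ of sequents, put

$$\mathcal X^\perp=\{\Delta:\ \vdash_0\Gamma,\Delta\text{ for all }\Gamma\in\mathcal X\}.$$

Then $\mathcal X\subseteq\mathcal X^{\perp\perp}$ and $\mathcal X^{\perp\perp\perp}=\mathcal X^\perp$. We identify a formula with the sequent containing only that formula.

For positive $P$, define $\|P\|=G(P)^{\perp\perp}$ and $\|P^\perp\|=G(P)^\perp$ by induction, using the *generators*

$$\begin{aligned}
G(\alpha)&=\{\bar\alpha\}, & G(A\otimes B)&=\{(\Gamma,\Delta):\Gamma\in\|A\|,\ \Delta\in\|B\|\},\\
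G(\bullet A)&=\|A\|, & G(!A)&=\{{?\Gamma}:{?\Gamma}\in\|A\|\}\cup\{{?A^\perp}\}.
\end{aligned}$$

Thus $\|A^\perp\|=\|A\|^\perp$ and $\|{\bullet A}\|=\|{\circ A}\|=\|A\|$ for every $A$. The extra generator $?A^\perp$ is what adapts Okada's argument to restricted dereliction.

**Lemma 8.** For every $A$, we have $A^\perp\in\|A\|$, and $\vdash_0\Gamma,A$ for all $\Gamma\in\|A\|$.

*Proof.* The two assertions for $A^\perp$ are those for $A$, interchanged. So we may take $A$ positive and use induction on its size.

The second assertion says that $A\in G(A)^\perp$, so it need only be checked on generators. There it follows from an axiom, or from the induction hypothesis and the rule for $\otimes$, $\bullet$ or $!$.

For the first assertion, $A^\perp$ is itself a generator when $A$ is $\alpha$ or $!B$. If $A=B\otimes C$, the sequent $B^\perp,C^\perp$ is a generator by induction. Every $\Delta\in G(A)^\perp$ then satisfies $\vdash_0\Delta,B^\perp,C^\perp$, and hence $\vdash_0\Delta,A^\perp$. If $A=\bullet B$, argue in the same way with the generator $B^\perp$ and the $\circ$-rule. ∎

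Call the members of $\|A^\perp\|$ *tests* for $A$. A sequent $A_1,\dots,A_n$ is *valid* if $\vdash_0\Gamma_1,\dots,\Gamma_n$ whenever each $\Gamma_i$ is a test for $A_i$. By Lemma 8 each formula is a test for itself, so valid sequents are cut-free provable. It remains to show that the rules preserve validity.

Fix tests for all formulas of a sequent except $A$, and let $\Sigma$ be their multiset union. The remaining condition says exactly that $\Sigma\in\|A\|$. If $A=P^\perp$, it suffices to test $A$ on $G(P)$. Applying this observation to one formula at a time, we may restrict several negative formulas to generators at once.

- **Axiom and cut.** Use $\|A^\perp\|=\|A\|^\perp$.
- **Tensor.** The premises give $\Sigma_1\in\|A\|$ and $\Sigma_2\in\|B\|$, so $(\Sigma_1,\Sigma_2)\in G(A\otimes B)$.
- **Par.** A generator of $A^\perp\otimes B^\perp$ is a test for $A$ together with a test for $B$.
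- **The rules for $\bullet$ and $\circ$.** They leave the tests unchanged.
- **Weakening and contraction.** Test $?A$ on generators. These consist of $?$-formulas, which can be weakened and contracted without cut.
- **Promotion.** Test $?\Gamma$ on generators. Their union $\Sigma$ consists of $?$-formulas, and it lies in $\|A\|$ by the premise. Hence $\Sigma\in G(!A)$.
- **Dereliction.** It suffices to show that every member of $G({!\bullet}A^\perp)$ is a test for $\circ A$. This holds by definition, except for the extra generator ${?\circ}A$. For $\Delta\in\|{\circ A}\|$, Lemma 8 gives $\vdash_0\Delta,\circ A$, and restricted dereliction gives $\vdash_0\Delta,{?\circ}A$. So this generator is a test too.

Every provable sequent is therefore valid, and hence cut-free provable. This proves D and completes the proof of the theorem. ∎
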